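\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\MP}{\mathcal P}
\newcommand{\ve}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A short proof of global $W^{2,\delta}$ estimates]
{A short proof of the global $W^{2,\delta}$ estimates
for singular fully nonlinear elliptic equations with $L^n$ data}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the global $W^{2,\delta}$ estimate of D.~Li and Z.~Li
for singular fully nonlinear elliptic inequalities with right hand side in $L^n$.
The area formula is applied to the whole contact set of the paraboloids of
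opening $t$. Its Jacobian is at most $1$ plus a small error wherever contact
already occurs at a much smaller opening, and one integration in $t$ turns this
into the estimate. There is no barrier, covering lemma, maximal function,
comparison of two contact sets, or iteration. The exponent is explicit, and
neither the exponent nor the constant depends on the strength of the singularity.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns second derivative estimates in the whole unit ball
$B_1\subset\R^n$ for a class of singular elliptic equations with $f\in L^n$.
Typical members of the class are
\begin{enumerate}[\quad(a)]
\item $\tr(A(x)D^2u)+b(x)\cdot Du=f|Du|^\gamma$,
with $\lambda I\leq A\leq\Lambda I$, $|b|\leq1$ and $0\leq\gamma<1$;
\item $|Du|^{-\gamma}F(D^2u,x)=f$,
with $F$ uniformly elliptic, $F(0,x)=0$ and $0\leq\gamma<1$;
\item $\Delta_pu=f$, with $1<p\leq2$.
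\end{enumerate}
D.~Li and Z.~Li \cite{LL2} treated these together by means of the Pucci operators
$\MP^\pm=\MP^\pm_{\lambda,\Lambda}$. We prove their theorem in the following form.

\begin{theorem}\label{th.main}
Let $0<\lambda\leq\Lambda<\infty$, $0\leq\gamma<1$ and $f\in C^0\cap L^n(B_1)$.
Let $u\in C^0(\ol{B_1})$ satisfy
\begin{equation}\label{eq.ineqs}
|Du|^{-\gamma}\MP^-(D^2u)-|Du|^{1-\gamma}\leq f
\leq|Du|^{-\gamma}\MP^+(D^2u)+|Du|^{1-\gamma}\quad\text{in }B_1
\end{equation}
in the viscosity sense, and put $\sigma:=(1+\Lambda/\lambda)^{-n}$.
Then for every $\delta\in(0,\sigma)$ we have $u\in W^{2,\delta}(B_1)$ and
\begin{equation}\label{eq.est}
\norm{u}_{W^{2,\delta}(B_1)}\leq
C\left(\norm{u}_{L^\infty(B_1)}+\norm{f}_{L^n(B_1)}^{\frac1{1-\gamma}}\right),
\end{equation}
where $C=C(n,\lambda,\Lambda,\delta)$.
\end{theorem}

In \cite[Theorem 1.1]{LL2} the exponent $\sigma$ is not explicit, and both
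$\sigma$ and $C$ are allowed to depend on $\gamma$.

The idea is as follows. Let $\theta(x)\geq1$ be the least opening of a paraboloid
that touches $u$ from below at $x$. The vertex map $x\mapsto x+Du(x)/t$ sends
$\{\theta\leq t\}$ onto a set that covers $B_1$, except for a boundary layer of
width about $t^{-1/2}$. One usually bounds its Jacobian by a constant, using
$D^2u\geq-tI$, and concludes that $\{\theta\leq t\}$ fills a fixed fraction of the
ball. We use $D^2u\geq-\theta I$ instead. Up to lower order terms the Jacobian is
then at most $1+K\theta/t$, and the leading term $1$ allows us to pass to the
complement:
\begin{equation}\label{eq.idea}
|\{\theta>t\}|\leq\frac Kt\int_{\{\theta\leq t\}}\theta\,dx+Ct^{-1/2}.
\end{equation}
Integrating against $\delta t^{\delta-1}dt$ produces $\int\theta^\delta$ on both
sides, with a small coefficient on the right when $\delta$ is small. The boundary,
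the gradient terms and the $L^n$ data affect only the last term of \eqref{eq.idea}.

We next describe the earlier work and what is taken from it.
The $W^{2,\delta}$ estimate is due to Lin \cite{Lin} for linear equations and to
Caffarelli for viscosity solutions, see \cite{CC}. Applying the area formula to
the vertices of sliding paraboloids goes back to Cabr\'e \cite{Cab} and Savin
\cite{Sav}. Li and Li proved the global estimate for \eqref{eq.ineqs} with bounded
$f$ in \cite{LL1} and with $f\in L^n$ in \cite{LL2}. The latter proof rests on a
localized density lemma with sliding barriers, the maximal function of $|f|^n$, a
Vitali-type covering lemma and an iteration.

Mooney \cite{Moo} removed the barriers and the covering in the case
$\MP^-(D^2u)\leq0$. He slides paraboloids of opening $2t$ that are tangent to the
envelope of those of opening $t$. He shows that the resulting contact points are
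new and that the set of vertices is at least as large as the set of points of
tangency, and then iterates. The boundary layer of width $t^{-1/2}$ appears in his
paper. Kim and Lee \cite{KL} extended this scheme to nonzero right hand sides and
non-uniformly elliptic operators, and closed it by absorption in a weighted sum.
The work closest to ours is that of Nascimento and Teixeira \cite{NT} on sharp
interior exponents for $\MP^-(D^2u)\leq0$. They already retain, inside the
Jacobian, the bound of the negative eigenvalues by the least opening, and they
integrate over all openings. Their starting point is an inequality on the layers
$\{t<\theta\leq\rho t\}$, obtained from Mooney's two geometric lemmas after a
localization. The main theorems of \cite{Moo,KL,NT} do not include the singular
gradient terms of \eqref{eq.ineqs}.

The simplification made here is that \eqref{eq.idea} follows from the area formula
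at a single opening, with all vertices used at once. Thus the measure estimate
needs no envelope, neither of Mooney's two lemmas, and no decomposition into
layers. Moreover, it is needed only for smooth functions, because $L^n$ data leave
room to mollify after an inf-convolution. That two-step regularization is a known
device, see for instance \cite{JJ}, and the final absorption is of the kind
familiar from Gehring's lemma \cite{Geh}. Beyond basic measure theory we quote only
the area formula and Alexandrov's theorem. We do not try to optimize $\sigma$.

Section~\ref{se.pre} fixes the notation and records elementary properties of the
least opening. In Section~\ref{se.proof} we reduce Theorem~\ref{th.main} to a
one-sided statement, Lemma~\ref{le.norm} (Subsection~\ref{sse.red}), prove
\eqref{eq.idea} and the approximation lemma (Subsection~\ref{sse.key}), and deduce
Lemma~\ref{le.norm} from them (Subsection~\ref{sse.end}).

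\section{Some preliminaries}\label{se.pre}

For a symmetric matrix $X$ with eigenvalues $e_i$, the Pucci operators are
\[
\MP^-(X):=\lambda\sum_{e_i>0}e_i+\Lambda\sum_{e_i<0}e_i,
\qquad \MP^+(X):=-\MP^-(-X).
\]
It is immediate from the definition that, for $s\geq0$,
\begin{equation}\label{eq.pucci}
X\geq-sI\quad\Longrightarrow\quad\lambda\tr X\leq\MP^-(X)+n\Lambda s.
\end{equation}

A differential inequality $H(D^2u,Du,x)\leq0$ holds \emph{in the viscosity sense}
if $H(D^2\varphi(x),D\varphi(x),x)\leq0$ whenever $\varphi\in C^2$ touches $u$
locally from below at $x\in B_1$ and $D\varphi(x)\neq0$. For the reverse inequality
one touches from above. We require nothing when $D\varphi(x)=0$, so the results
hold under any of the usual conventions for singular equations.

We call $u$ \emph{twice differentiable} at $x$ if
\[
u(x+h)=u(x)+p\cdot h+\tfrac12Xh\cdot h+o(|h|^2)
\]
for a vector $p=:Du(x)$ and a symmetric matrix $X=:D^2u(x)$. As is customary for
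$\delta<1$, the statement $u\in W^{2,\delta}(B_1)$ means that $u$ is twice
differentiable almost everywhere and that
\[
\norm{u}_{W^{2,\delta}(B_1)}:=\norm{u}_{L^\delta(B_1)}
+\norm{Du}_{L^\delta(B_1)}+\norm{D^2u}_{L^\delta(B_1)}<\infty.
\]

We shall use three standard facts.
\begin{enumerate}[\quad(F1)]
\item \emph{Area formula} \cite[Section 3.3]{EG}.
If $\Phi\in C^1(\ol{B_1};\R^n)$ and $A\subset B_1$ is a Borel set, then
$|\Phi(A)|\leq\int_A|\det D\Phi|$.
\item \emph{Alexandrov's theorem} \cite[Theorem 14.25]{Vil}.
Let $v:\R^n\to\R$ be the sum of a quadratic polynomial and a convex or concave
function. Then at almost every $x$, $v$ is twice differentiable and
$Dv(x+h)=Dv(x)+D^2v(x)h+o(|h|)$ as $x+h\to x$ through points of differentiability.
\item \emph{Density points.}
Almost every point $x$ of a measurable set $E$ is a density point. At such a
point, a polynomial $q$ of degree at most $m$ with $q(h)=o(|h|^m)$ for $x+h\in E$
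is zero. Indeed, the directions $h/|h|$ accumulate at every unit vector, so $q$
can have no nonzero homogeneous part of lowest degree.
\end{enumerate}

For $u\in C^0(\ol{B_1})$ and $t>0$, the \emph{contact set} $T^-_t(u)$ of
\cite{LL2} consists of the points $x\in B_1$ for which there is a vertex
$y\in\ol{B_1}$ with
\begin{equation}\label{eq.contact}
u(x)+\frac t2|x-y|^2\leq u(z)+\frac t2|z-y|^2\quad\text{for all }z\in\ol{B_1}.
\end{equation}
That is, a paraboloid $c-\frac t2|\cdot-y|^2$ touches $u$ from below at $x$.
Define the \emph{least opening}
\[
\theta_u(x):=\inf\{t\geq1: x\in T^-_t(u)\}\in[1,\infty].
\]

\begin{lemma}\label{le.theta}
Let $u\in C^0(\ol{B_1})$.
\begin{enumerate}[\rm(i)]
\item The infimum defining $\theta_u(x)$ is attained when it is finite, and
$\theta_u$ is lower semicontinuous. If $u_j\in C^0(\ol{B_1})$ converge uniformly
to $u$, then $\theta_u\leq\liminf_j\theta_{u_j}$.
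\item If $u$ is twice differentiable at $x$ and $\theta_u(x)<\infty$, then
$|Du(x)|\leq2\theta_u(x)$ and $D^2u(x)\geq-\theta_u(x)I$.
\item If $u\in C^2(\ol{B_1})$, then $\int_{B_1}\theta_u^\delta<\infty$ for
$0<\delta<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The vertices lie in a compact set, and \eqref{eq.contact} is preserved under
limits in $x$, $y$, $t$ and uniform limits in $u$.

(ii) These follow from the first and second order conditions at the minimum
\eqref{eq.contact}, with $t=\theta_u(x)$.

(iii) Take $t=(1+\norm{Du}_{L^\infty}+\norm{D^2u}_{L^\infty})/(1-|x|)$ and
$y=x+Du(x)/t\in\ol{B_1}$. Then $u+\frac t2|\cdot-y|^2$ is convex and has a
critical point at $x$. So $\theta_u(x)\leq t$, and $(1-|x|)^{-\delta}$ is
integrable.
\end{proof}

The next lemma is classical (compare \cite{CZ}). We include a proof.

\begin{lemma}\label{le.diff}
A function $u\in C^0(\ol{B_1})$ is twice differentiable at almost every point
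where $\theta_u$ and $\theta_{-u}$ are both finite.
\end{lemma}

\begin{proof}
Fix $k$ and let $E=\{\theta_u\leq k,\ \theta_{-u}\leq k\}$, which we may assume
nonempty. For each $x\in E$ choose a paraboloid of opening $\theta_u(x)$ as in
\eqref{eq.contact}, and let $\underline u$ be the supremum of these paraboloids.
Then $\underline u$ is finite and $\underline u+\frac k2|\cdot|^2$ is convex on
$\R^n$. Also $\underline u\leq u$ in $B_1$, with equality on $E$. In the same way
we obtain $\ol u\geq u$, with equality on $E$, such that
$\ol u-\frac k2|\cdot|^2$ is concave. By (F2) and (F3), at almost every point of
$E$ the functions $\underline u$ and $\ol u$ are twice differentiable and have the
same Taylor polynomial. Since $u$ lies between them, it has this Taylor polynomial
too.
\end{proof}

\section{Proof of Theorem \ref{th.main}}\label{se.proof}

\subsection{Reduction of Theorem \ref{th.main} to Lemma \ref{le.norm}}\label{sse.red}

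The theorem is a consequence of the following one-sided estimate, in which $\gamma$
no longer appears.

\begin{lemma}\label{le.norm}
Let $0\leq g\in C^0\cap L^n(B_1)$. Let $u\in C^0(\ol{B_1})$ satisfy $|u|\leq1$ and
\begin{equation}\label{eq.super}
\MP^-(D^2u)\leq g\,(1+|Du|)\quad\text{in }B_1
\end{equation}
in the viscosity sense. Then for $0<\delta<\sigma=(1+\Lambda/\lambda)^{-n}$,
\[
\int_{B_1}\theta_u^\delta\,dx\leq
C(n,\lambda,\Lambda,\delta)\left(1+\norm{g}_{L^n(B_1)}^n\right).
\]
\end{lemma}

To deduce the theorem, let
$a=\norm{u}_{L^\infty(B_1)}+\norm{f}_{L^n(B_1)}^{1/(1-\gamma)}$. We may assume
$a>0$. The pair $(u/a,\,f/a^{1-\gamma})$ also satisfies \eqref{eq.ineqs}, so we may
assume $a=1$. Then $|u|\leq1$ and $\norm{f}_{L^n(B_1)}\leq1$. Multiply
\eqref{eq.ineqs} by $|Du|^\gamma$ and note that
\[
|p|+|f||p|^\gamma\leq(1+|f|)(1+|p|)\quad\text{for all }p\in\R^n.
\]
This shows that both $u$ and $-u$ satisfy \eqref{eq.super} with $g=1+|f|$.
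By Lemma~\ref{le.norm}, the function $\Theta:=\max\{\theta_u,\theta_{-u}\}$
satisfies
\begin{equation}\label{eq.Theta}
\int_{B_1}\Theta^\delta\,dx\leq C(n,\lambda,\Lambda,\delta).
\end{equation}
In particular $\Theta$ is finite almost everywhere, so $u$ is twice differentiable
almost everywhere by Lemma~\ref{le.diff}. Lemma~\ref{le.theta}(ii), applied to
$\pm u$, gives $|Du|\leq2\Theta$ and $-\Theta I\leq D^2u\leq\Theta I$ almost
everywhere. Thus \eqref{eq.est} follows from \eqref{eq.Theta}.

\subsection{Two lemmas for the proof of Lemma \ref{le.norm}}\label{sse.key}

At the points where a function $w$ is twice differentiable, put
\[
G[w]:=\frac{\max\{\MP^-(D^2w),0\}}{1+|Dw|}.
\]
The first lemma is the heart of the proof. It holds for every smooth function
bounded by $1$.

\begin{lemma}\label{le.key}
Let $w\in C^2(\ol{B_1})$ with $|w|\leq1$. Write $\theta=\theta_w$, $G=G[w]$ and
$K=(1+\Lambda/\lambda)^n-1$. Then for every $t\geq1$,
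\begin{equation}\label{eq.key}
|\{\theta>t\}|\leq\frac Kt\int_{\{\theta\leq t\}}\theta\,dx
+\frac{C}{\sqrt t}\left(1+\norm{G}_{L^n(B_1)}^n\right),
\end{equation}
where $C=C(n,\lambda,\Lambda)$.
\end{lemma}

\begin{proof}
Set
\[
\Phi(x):=x+\frac{Dw(x)}t,\qquad
A:=\{x\in B_1:\theta(x)\leq t,\ |Dw(x)|\leq2\sqrt t\}.
\]
Given $y$ with $|y|<1-2/\sqrt t$, let $x$ minimize $w+\frac t2|\cdot-y|^2$ over
$\ol{B_1}$. Then $\frac t2|x-y|^2\leq w(y)-w(x)\leq2$, so $|x-y|\leq2/\sqrt t$ and
$x\in B_1$. Hence $Dw(x)=t(y-x)$, $x\in A$ and $\Phi(x)=y$. By (F1),
\begin{equation}\label{eq.area}
|B_1|\left(1-\frac{2n}{\sqrt t}\right)\leq|\Phi(A)|\leq\int_A|\det D\Phi|\,dx.
\end{equation}
(If $t\leq4$ there is no such $y$, but then the left side is not positive.)

On $A$ we have $D^2w\geq-\theta I\geq-tI$ by Lemma~\ref{le.theta}(ii), so
$D\Phi\geq0$. Also $\MP^-(D^2w)\leq3\sqrt t\,G$ on $A$, and \eqref{eq.pucci} gives
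$\lambda\Delta w\leq3\sqrt t\,G+n\Lambda\theta$. By the arithmetic--geometric mean
inequality,
\[
0\leq\det D\Phi\leq\left(1+\frac{\Delta w}{nt}\right)^n\leq(\alpha+\beta)^n,
\qquad
\alpha:=1+\frac\Lambda\lambda\,\frac\theta t,\quad
\beta:=\frac{3G}{n\lambda\sqrt t}.
\]
Since $0\leq\theta/t\leq1$, convexity gives $\alpha^n\leq1+K\theta/t$. Using
$\alpha\leq1+\Lambda/\lambda$ and $t\geq1$, we obtain
\[
\det D\Phi\leq\alpha^n+n\beta(\alpha+\beta)^{n-1}
\leq1+K\frac\theta t+\frac C{\sqrt t}(1+G^n)\quad\text{on }A.
\]
Insert this in \eqref{eq.area} and enlarge $A$ to $\{\theta\leq t\}$. Subtracting
$|\{\theta\leq t\}|$ from both sides gives \eqref{eq.key}.
\end{proof}

The second lemma allows us to apply the first one to viscosity solutions.

\begin{lemma}\label{le.approx}
Let $u$ and $g$ be as in Lemma~\ref{le.norm}, and let $\omega$ be the modulus of
continuity of $u$. For every $\eta\in(0,1)$ there is $w\in C^\infty(\ol{B_1})$ with
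\[
|w|\leq1,\qquad|w-u|\leq2\omega(2\eta),\qquad
\norm{G[w]}_{L^n(B_1)}\leq\norm{g}_{L^n(B_1)}+\eta.
\]
\end{lemma}

\begin{proof}
Let $r=1-\eta$. For $\ve>0$ with $2\sqrt\ve<\eta/2$, consider the inf-convolution
\[
v(x):=\min_{z\in\ol{B_1}}\left(u(z)+\frac{|x-z|^2}{2\ve}\right),\quad x\in\R^n.
\]
The function $v-|\cdot|^2/(2\ve)$ is concave, being a minimum of affine functions.
For $x\in\ol{B_1}$, every minimizer $z$ satisfies $|x-z|\leq2\sqrt\ve$. Hence
$|v|\leq1$ and $|v-u|\leq\omega(\eta)$ in $\ol{B_1}$.

Let $v$ be twice differentiable at $x\in B_r$, and let $z$ be a minimizer, so that
$z\in B_{1-\eta/2}$. For small $h$ we have $v(x+h)-v(x)\leq u(z+h)-u(z)$.
So for each $s>0$ the polynomial
\[
\varphi(z+h):=u(z)+Dv(x)\cdot h+\tfrac12\left(D^2v(x)-sI\right)h\cdot h
\]
touches $u$ locally from below at $z$. If $Dv(x)\neq0$, we use \eqref{eq.super} and
let $s\to0$ to get $G[v](x)\leq g(z)$. Almost everywhere on $\{Dv=0\}$ we have
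$D^2v=0$ by (F2) and (F3), and so $G[v]=0$. Therefore
\[
G[v](x)\leq\max_{|z-x|\leq2\sqrt\ve}g(z)\quad\text{for almost every }x\in B_r.
\]
Since $g$ is uniformly continuous in $\ol{B_{1-\eta/2}}$, we can fix $\ve$ so that
\begin{equation}\label{eq.Gv}
\norm{G[v]}_{L^n(B_r)}<\norm{g}_{L^n(B_1)}+\eta.
\end{equation}

Now let $v_\tau$ be the standard mollification of $v$ at scale $\tau<\eta$.
As $\tau\to0$, we have $Dv_\tau\to Dv$ and $D^2v_\tau\to D^2v$ at every point where
$v$ is twice differentiable (subtract the Taylor polynomial and differentiate the
kernel). Moreover $D^2v_\tau\leq I/\ve$, so $0\leq G[v_\tau]\leq n\lambda/\ve$.
By dominated convergence, \eqref{eq.Gv} holds with $v_\tau$ in place of $v$ once
$\tau$ is small.

Finally, put $w(x):=v_\tau(rx)$. For $x\in\ol{B_1}$, the value $w(x)$ is an average
of values of $v$ at points of $B_1$ within distance $2\eta$ of $x$. This gives the
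first two assertions. The third follows from $G[w](x)\leq r\,G[v_\tau](rx)$, which
yields $\norm{G[w]}_{L^n(B_1)}\leq\norm{G[v_\tau]}_{L^n(B_r)}$.
\end{proof}

\subsection{Proof of Lemma \ref{le.norm}}\label{sse.end}

Let $w$, $\theta$, $G$ and $K$ be as in Lemma~\ref{le.key}, and let
$0<\delta<\sigma=1/(1+K)$. Note that $\sigma\leq1/2$. Multiply \eqref{eq.key} by
$\delta t^{\delta-1}$ and integrate over $t\in(1,\infty)$. Since
\[
\int_1^\theta\delta t^{\delta-1}\,dt=\theta^\delta-1,\qquad
\theta\int_\theta^\infty\delta t^{\delta-2}\,dt=\frac\delta{1-\delta}\,\theta^\delta,
\]
Tonelli's theorem gives
\[
\int_{B_1}\theta^\delta\,dx-|B_1|\leq
\frac{K\delta}{1-\delta}\int_{B_1}\theta^\delta\,dx
+\frac{C\delta}{1/2-\delta}\left(1+\norm{G}_{L^n(B_1)}^n\right).
\]
The integral is finite by Lemma~\ref{le.theta}(iii), and $K\delta/(1-\delta)<1$
because $\delta<\sigma$. Hence
\[
\int_{B_1}\theta_w^\delta\,dx\leq
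C(n,\lambda,\Lambda,\delta)\left(1+\norm{G[w]}_{L^n(B_1)}^n\right).
\]
Apply this to the functions $w_j$ given by Lemma~\ref{le.approx} with $\eta=1/j$,
$j\geq2$. They converge uniformly to $u$, so Lemma~\ref{le.theta}(i) and Fatou's
lemma yield
\[
\int_{B_1}\theta_u^\delta\,dx\leq\liminf_{j\to\infty}\int_{B_1}\theta_{w_j}^\delta\,dx
\leq C(n,\lambda,\Lambda,\delta)\left(1+\norm{g}_{L^n(B_1)}^n\right).
\]
This proves Lemma~\ref{le.norm}, and with it Theorem~\ref{th.main}. \qed

\begin{remark}
In \cite{LL2} the second derivatives are measured by the power decay of
$|B_1\setminus T_t|$, where $T_t=T_t^-(u)\cap T_t^-(-u)$. This decay is contained
in \eqref{eq.Theta}. If $x\in T^-_s(u)$ with vertex $y$, and $t\geq s$, then
$x\in T^-_t(u)$ with vertex $x+\frac st(y-x)\in\ol{B_1}$. So
$B_1\setminus T_t=\{\Theta>t\}$ for $t\geq1$. With the normalization of
Subsection~\ref{sse.red}, Chebyshev's inequality then gives
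$|B_1\setminus T_t|\leq Ct^{-\delta}$ for all $t\geq1$ and $\delta\in(0,\sigma)$.
\end{remark}

\end{document}
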